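# Mal'cev's embedding problem for groups acting tamely on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mal'cev asked whether the group algebra of every left-orderable group embeds in a division ring. We prove that it does, in every characteristic, whenever the group acts faithfully on an ordered set so that each element changes direction only finitely often on each bounded interval. This covers all bi-orderable groups and all groups of piecewise linear, piecewise projective or piecewise analytic increasing homeomorphisms of the line. The division ring is constructed explicitly, as a ring of germs of infinite triangular matrices.

## 1. Introduction

Vinogradov [V] ordered a free product by representing it by infinite triangular matrices over an ordered group algebra. His first step is that an order on a group gives leading terms in its group algebra, and hence excludes zero divisors. Mal'cev [M] and Neumann [N] proved more: if $G$ is bi-ordered, then $kG$ embeds in a division ring.

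Mal'cev asked whether a one-sided order suffices. This is Problem 1.6 of the Kourovka Notebook [K]; see also [Be]. The obstacle is that, for a one-sided order, series with well-ordered support no longer form a ring.

### Previous results

Beyond the Mal'cev–Neumann theorem, the main general results are these.

* Dubrovin [D1] embedded $kG$ under two hypotheses: the stabilizer of every Dedekind cut of $G$ has an Ore group algebra, and the normalizer of the positive cone is cofinal. His applications include the trefoil group and $\widetilde{\mathrm{SL}}_2(\mathbb R)$ [D2]. The Ore hypothesis forces the stabilizers to be amenable [Ba, Appendix].
* Jaikin-Zapirain and López-Álvarez [JL] constructed Hughes-free embeddings for all locally indicable groups in characteristic zero. In positive characteristic this is open; see [FGS] for recent cases.
* Fisher and Sánchez-Peralta [FS] embedded the group algebras of graphs of locally indicable groups whose vertex groups have Hughes-free embeddings.

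In the other direction, Mghirbi and Douglas [MD] recently found diffuse groups whose group algebras in characteristic $p$ are domains but embed in no division ring. They record that Mal'cev's question remains open.

### New results

Let $G$ act by order-preserving bijections on a linearly ordered set $\Omega$. The *sign* of $g$ at $x$ is $+$, $0$ or $-$ according as $gx>x$, $gx=x$ or $gx<x$.

**Definition.** The action is *tame* if, for every $g\in G$, every interval $[a,b]\subseteq\Omega$ is a finite union of convex sets on each of which the sign of $g$ is constant. A left order on $G$ is *tame* if the action of $G$ on itself by left translations is tame.

A bi-order is exactly a left order for which the sign of each $g$ never changes.

A *crossed product* of $G$ over a division ring is a graded ring $\Lambda=\bigoplus_{g\in G}\Lambda_g$ in which each $\Lambda_g$ is nonzero and each nonzero homogeneous element is invertible. Group algebras over fields are examples. For $H\le G$, put $\Lambda[H]=\bigoplus_{h\in H}\Lambda_h$.

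An embedding of $\Lambda$ in a division ring is *Linnell* if the following holds for every $H\le G$: nonzero homogeneous elements with degrees in distinct cosets $Hg$ are left linearly independent over the division subring generated by $\Lambda[H]$.

**Theorem A.** *If $G$ has a faithful tame action on a linearly ordered set, then every crossed product of $G$ over a division ring has a Linnell embedding in a division ring.*

There is no assumption of amenability, local indicability, cofinality or characteristic.

Call a homeomorphism of $\mathbb R$ *piecewise analytic* if each compact interval splits into finitely many closed intervals, on each of which it is the restriction of a function analytic on a neighbourhood.

**Corollary B.** *Let $k$ be a field.*

1. *If $G$ is any group of increasing piecewise analytic homeomorphisms of $\mathbb R$, then $kG$ embeds in a division ring. In particular, $kG$ is stably finite. The same holds for any subgroup of $\mathrm{Homeo}_+(\mathbb R)$ whose nontrivial elements have discrete fixed sets.*
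2. *If $G$ is locally indicable and has a faithful tame action, then $kG$ has a Hughes-free embedding.*
3. *If $\operatorname{char}k=0$ and $G$ has a tame action with locally indicable kernel, then $kG$ embeds in a division ring.*

Part 1 recovers the embedding for $\widetilde{\mathrm{SL}}_2(\mathbb R)$ and extends it to all of $\mathrm{Diff}^\omega_+(\mathbb R)$. It applies to the finitely generated simple left-orderable groups of Hyde–Lodha [HL1] and Matte Bon–Triestino [MT], and to the finitely presented ones of [HL2]. These simple groups are not locally indicable.

It also applies to the lift of Thompson's group $T$ to the line. There the stabilizer of $0$ is Thompson's group $F$, which is nonamenable [O], so Dubrovin's hypothesis fails for the standard action. I know of no earlier embedding for this group or for the simple groups above, in any characteristic.

Dubrovin proposed a specific candidate for the division ring. Let $\Lambda((G))$ be the left $\Lambda$-module of series $\sum_g v_g$, with $v_g\in\Lambda_g$, having well-ordered support. His candidate is the *rational closure* of $\Lambda$ in the ring of additive endomorphisms of $\Lambda((G))$. This is the smallest subring that contains $\Lambda$ and is closed under those inverses that exist. Our second theorem replaces his Ore hypothesis by tameness.

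**Theorem C.** *Let $G$ be a countable group with a tame left order whose positive cone has cofinal normalizer. For every crossed product $\Lambda$ of $G$ over a division ring, Dubrovin's rational closure is a division ring.*

**Scope.** We do not settle Mal'cev's problem for all left-orderable groups. Actions in which sign changes accumulate are not covered. For the same reason, Theorem A does not formally contain Dubrovin's criterion.

### The idea

Where $b\in G$ moves points up, the natural expansion of $(1-b)^{-1}$ is $1+b+b^2+\cdots$. Where $b$ moves points down, it is $-b^{-1}-b^{-2}-\cdots$. At a fixed point separating the two regions, these series represent the same rational function.

We therefore consider series that vary along the line, and require their left and right expansions at each point to match in this sense. Draw a term of degree $g$ as a piece of the graph of $g$. Matching says that where one piece stops, another must continue. A finiteness condition, which survives multiplication and geometric series, prevents such a path from dying at an accumulation point. Thus the leading terms form a homeomorphism even after arbitrary cancellation, and we can divide by them.

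The use of leading-term maps and of stabilizers of cuts goes back to Dubrovin [D1]. The use of well-quasi-orders to sum series is due to Higman [Hi].

## 2. Three classical tools

**Higman's lemma** [Hi]. A quasi-ordered set is *well-quasi-ordered* (wqo) if every infinite sequence in it has an infinite nondecreasing subsequence. Finite words over a wqo alphabet are wqo, where $w\preceq w'$ means that $w$ is dominated letter by letter by a subsequence of $w'$.

**The Mal'cev–Neumann theorem** [M, N]. If $H$ is bi-ordered, the series $\sum_{h\in H}v_h$, with $v_h\in\Lambda_h$ and well-ordered support, form a division ring containing $\Lambda[H]$. This embedding is Linnell, because the series supported on a subgroup form a division subring.

**Hughes's theorem** [Hu]; see also [DHS]. Let $H$ be locally indicable, as every bi-orderable group is. A division ring containing and generated by $\Lambda[H]$ is *Hughes-free* if the following holds. Whenever $H_0\le H$ is finitely generated and $H_0=N\rtimes\langle t\rangle$ with $t\neq1$, the powers of a nonzero element of $\Lambda_t$ are left linearly independent over the division subring generated by $\Lambda[N]$. Hughes proved that any two Hughes-free division rings for $\Lambda[H]$ are isomorphic by a unique isomorphism fixing $\Lambda[H]$.

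For locally indicable $H$, the division ring generated by the image of a Linnell embedding is Hughes-free, directly from the definitions.

## 3. Orders along the line

**Lemma 1.** *A group with a faithful tame action has a tame left order.*

*Proof.* We may assume $G\ne1$. For $x\in\Omega$, scan $\Omega$ by first running upwards through $[x,\infty)$ and then downwards through $(-\infty,x)$. Let $P_x$ consist of those $g$ for which some $z$ satisfies $gz>z$, while $gz'\ge z'$ for every $z'$ scanned before $z$.

Taking the earlier of two witnesses shows that $P_x$ is a semigroup. It does not contain $1$. If $g\neq1$, tameness provides a first convex piece in the scan on which $g$ has constant nonzero sign. Hence $g\in P_x$ or $g^{-1}\in P_x$. So $P_x$ is the positive cone of a left order. Also $hP_xh^{-1}=P_{hx}$.

If $g$ has constant sign on a convex set $C$, then the truth of $g\in P_x$ is independent of $x\in C$. For nonzero sign this is immediate. For sign $0$ it holds because all these scans agree outside $C$.

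Fix $x_0$ and order $G$ by $P_{x_0}$. The map $h\mapsto hx_0$ is nondecreasing, and $gh>h$ if and only if $g\in P_{hx_0}$. Pulling back convex pieces proves that this order is tame. ∎

Throughout the rest of Sections 3–5, $G$ is countable with a fixed tame left order, and $\Lambda$ is a crossed product of $G$ over a division ring.

The lexicographic product $G\times\mathbb Q$ is countable and dense without endpoints, so we identify it with $\mathbb Q$. Left translation on the first factor extends to an action of $G$ by increasing homeomorphisms of $\mathbb R$. On $\mathbb Q$ this action is free and tame.

Split each real number $p$ into two points $p^-<p^+$, and let $L$ be the resulting ordered set. Write $|p^\pm|=p$ and $gp^\pm=(gp)^\pm$. For real $a<b$, put
$$\langle a,b\rangle=\{\xi\in L:a^+\le\xi\le b^-\}.$$
A nonempty intersection of two such intervals is another one. They form a basis of compact open sets for a topology on $L$. A locally constant function on $L$ is a step function with finitely many steps in each bounded interval.

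For $\xi=p^\pm$, define $g<_\xi h$ to mean that $gx<hx$ for all rational $x$ sufficiently close to $p$ on the indicated side. By freeness and tameness, $<_\xi$ is a total left order. The definition gives:

* **(O1)** If $g|\xi|<h|\xi|$, then $g<_\xi h$.
* **(O2)** For $s\in G$, we have $gs<_\xi hs$ if and only if $g<_{s\xi}h$.
* **(O3)** The set $\{\xi:g<_\xi h\}$ is open.

### Curves

A *curve* is a locally constant map $\gamma:L\to G$ such that $\gamma(p^-)p=\gamma(p^+)p$ for all $p$, and such that this common value, written $\gamma p$, ranges over all of $\mathbb R$. Thus $p\mapsto\gamma p$ is an increasing homeomorphism. Put $\gamma\xi=\gamma(\xi)\xi$.

Curves form a group $\Gamma$ under
$$(\delta\gamma)(\xi)=\delta(\gamma\xi)\gamma(\xi).$$
The constant curves form a copy of $G$.

Write $\gamma\le\gamma'$ if $\gamma(\xi)\le_\xi\gamma'(\xi)$ for all $\xi$. This implies $\gamma p\le\gamma'p$ for all $p$. By (O1) and (O3), the pointwise maximum and minimum of two curves are curves. We will use the following compatibility.

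> **(M)** If $\delta\le\delta'$ and $\gamma(\xi)\le_\xi\gamma'(\xi)$, then $(\delta\gamma)(\xi)\le_\xi(\delta'\gamma')(\xi)$. Equality forces $\gamma(\xi)=\gamma'(\xi)$ and $\delta(\gamma\xi)=\delta'(\gamma\xi)$.

Indeed, $\gamma(\xi)<_\xi\gamma'(\xi)$ implies $(\delta\gamma)(\xi)<_\xi(\delta\gamma')(\xi)$. This follows from (O1) if $\gamma\xi<\gamma'\xi$, and from left invariance if $\gamma\xi=\gamma'\xi$. By (O2), we also have $(\delta\gamma')(\xi)\le_\xi(\delta'\gamma')(\xi)$. This proves (M).

Consequently, finite unions and products of wqo subsets of $\Gamma$ are wqo. By Higman's lemma, so is the monoid generated by a wqo set of curves $\ge1$. Every wqo subset of $\Gamma$ has a lower bound in $\Gamma$, since it has only finitely many minimal elements.

**Lemma 2.** *Let $y_i=\gamma_ix_i$, where $x_i\in\mathbb R$ and the $\gamma_i$ belong to a wqo subset of $\Gamma$.*

*(a) If $(x_i)$ is strictly increasing, then $(y_i)$ has a strictly increasing subsequence.*

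*(b) If $(y_i)$ is strictly decreasing, then $(x_i)$ has a strictly decreasing subsequence.*

*Proof.* Pass to a subsequence on which $\gamma_i$ is nondecreasing. For $i<j$, the inequality $x_i\le x_j$ then implies $y_i\le y_j$, strictly if $x_i<x_j$. ∎

## 4. The ring of arcs

An *arc* is a pair $\alpha=(I,u)$, where $I=\langle a,b\rangle$ and $0\ne u\in\Lambda_g$ for some $g$. Its *degree* is $g$. Its *endpoints* are the points $(a,ga)$ and $(b,gb)$ of $\mathbb R^2$. It *contains* $\xi$ if $\xi\in I$. It *lies on* a curve $\gamma$ if $\gamma(\xi)=g$ for all $\xi\in I$.

The product of two arcs is
$$(I',u')(I,u)=(I\cap g^{-1}I',\,u'u),$$
and is discarded if the interval is empty. If the factors lie on $\gamma'$ and $\gamma$, the product lies on $\gamma'\gamma$.

A *chain* in $\mathbb R^2$ is a set in which, of any two distinct points, one is strictly larger in both coordinates.

**Definition.** An indexed family of arcs is *admissible* if:

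* **(A1)** There is a wqo set $A\subseteq\Gamma$ such that each arc lies on a curve in $A$.
* **(A2)** For each $\xi$ and $g$, only finitely many members contain $\xi$ and have degree $g$.
* **(A3)** The set of all endpoints contains no infinite bounded chain.

The *sum* of an admissible family is the function $f$ on $L\times G$ for which $f(\xi,g)\in\Lambda_g$ is the sum of the coefficients $u$ of the members counted in (A2). Let $\mathcal M$ be the set of all such sums. Put
$$\operatorname{supp}_\xi f=\{g:f(\xi,g)\neq0\}.$$
By (A1), this set is well-ordered by $<_\xi$. Moreover, there is a curve $\lambda$ with
$$g|\xi|\ge\lambda|\xi|\qquad\text{whenever } f(\xi,g)\neq0. \tag{1}$$

**Lemma 3.** *The set $\mathcal M$ is a ring containing $\Lambda$, with pointwise addition and with multiplication*
$$(fh)(\xi,g)=\sum_{g'g''=g}f(g''\xi,g')\,h(\xi,g''). \tag{2}$$
*Each sum in (2) has finitely many nonzero terms.*

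*Proof.* Disjoint unions and negatives of admissible families are admissible. Take two admissible families, with wqo sets $A'$ and $A$. We check that the family of products $\alpha'\alpha$ is admissible. Condition (A1) holds with $A'A$.

Suppose infinitely many products $\alpha_i'\alpha_i$ contain $\xi$ and have the same degree. Pass to a subsequence on which the curves carrying both factors are nondecreasing. By the equality case of (M), the degrees of both factors are then constant. This contradicts (A2) for one of the original families.

Suppose (A3) fails. Then there is a bounded sequence $(x_i,y_i)$ of endpoints of products $\alpha_i'\alpha_i$, either strictly increasing in both coordinates or strictly decreasing in both. Let $m_i=g_ix_i$, where $g_i$ is the degree of $\alpha_i$. Either $(x_i,m_i)$ is an endpoint of $\alpha_i$, or $(m_i,y_i)$ is an endpoint of $\alpha_i'$.

If $\lambda$ and $\lambda'$ are lower bounds for $A$ and $A'$, then $\lambda x_i\le m_i\le\lambda'^{-1}y_i$. So $(m_i)$ is bounded. By Lemma 2, along a subsequence it is strictly monotone in the same direction as $(x_i)$ and $(y_i)$. This contradicts (A3) for one of the original families.

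The sum of the product family is (2). The ring axioms follow from the associativity of the product of arcs. Finally, a nonzero homogeneous $u\in\Lambda$ is represented by the arcs $(\langle n,n+1\rangle,u)$, $n\in\mathbb Z$. This identifies $\Lambda$ with a unital subring. ∎

**Lemma 4.** *Let $f\in\mathcal M$. Each function $f(\cdot,g)$ is locally constant. Moreover, $f$ is the sum of an admissible family that is **reduced**: for every member $(I,u)$ of degree $g$, we have $f(\xi,g)=u$ for all $\xi\in I$.*

*Proof.* Take an admissible family with sum $f$, and fix $g$. The endpoints of its arcs of degree $g$ lie on the graph of $g$, which is a chain. By (A3), their first coordinates form a set $Z_g$ with only finitely many points in each bounded interval.

If $a<b$ are consecutive points of $Z_g$, then $f(\cdot,g)$ is constant on $\langle a,b\rangle$. It vanishes outside all such intervals. So it is locally constant.

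Use as new arcs those intervals on which the constant is nonzero, with that constant as coefficient. Each new arc lies on the curve of an old arc, and no new endpoints appear. The new family is therefore admissible. ∎

**Lemma 5 (geometric series).** *Suppose $N\in\mathcal M$, and $g>_\xi1$ whenever $N(\xi,g)\ne0$. Then $1-N$ is invertible in $\mathcal M$.*

*Proof.* Take a reduced family $(\alpha_i)$ for $N$, lying on curves $\gamma_i$ that form a wqo set. By hypothesis, $\alpha_i$ also lies on $\max(\gamma_i,1)$. This replacement is monotone, so it preserves the wqo property. We may thus assume all $\gamma_i\ge1$. Let $A^*$ be the wqo monoid they generate.

For a nonempty word $w=i_n\cdots i_1$, put $\alpha_w=\alpha_{i_n}\cdots\alpha_{i_1}$. We show that the family of all such products with nonempty interval is admissible. Condition (A1) holds with $A^*$.

For (A2), suppose infinitely many words give arcs containing $\xi$ and having degree $g$. Quasi-order the letters by their curves. By Higman's lemma, there is an infinite sequence of distinct such words $w_1\preceq w_2\preceq\cdots$.

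Consider two of them, $w\preceq w'$. Pad the sequence of curves of $w$ with identity curves, so that it is dominated term by term by that of $w'$. Both products have the value $g$ at $\xi$. Apply the equality case of (M) repeatedly, starting with the leftmost factor. It shows that the intermediate points agree, and that corresponding factors have the same value at those points.

For $w'$, these values are the degrees of its arcs, none of which is $1$. Hence no padding occurred, and $w$ and $w'$ have the same sequence of degrees. Given $\xi$ and this sequence, (A2) for $(\alpha_i)$ leaves only finitely many words. This is a contradiction.

For (A3), let $(x,y)$ be an endpoint of some $\alpha_w$. Some factor has an endpoint $(m,m')$ with
$$m=\delta x,\qquad m'=\gamma m,\qquad y=\delta'm',\qquad \delta,\gamma,\delta'\in A^*.$$
In particular, $x\le m\le m'\le y$. Suppose a bounded sequence of such points $(x,y)$ is strictly increasing in both coordinates, or strictly decreasing in both. Two applications of Lemma 2 give a subsequence along which the points $(m,m')$ form an infinite bounded chain. This contradicts (A3) for $(\alpha_i)$.

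Let $S$ be the sum of the family $(\alpha_w)$. Separating the first or the last letter gives $S=N+NS=N+SN$. Hence $1+S$ is a two-sided inverse of $1-N$. ∎

Say that $f\in\mathcal M$ *has leading curve* $\gamma\in\Gamma$ if, for every $\xi$, the set $\operatorname{supp}_\xi f$ is nonempty and its $<_\xi$-least element is $\gamma(\xi)$.

**Lemma 6.** *If $f$ has a leading curve, then $f$ is invertible in $\mathcal M$. If in addition $f$ is supported in $L\times H$ for a subgroup $H$, then so is $f^{-1}$.*

*Proof.* Let $\gamma$ be the leading curve. The function $\xi\mapsto f(\xi,\gamma(\xi))$ is locally constant and nowhere zero. Partition $L$ into intervals $I_n=\langle a_n,a_{n+1}\rangle$, $n\in\mathbb Z$, on which it has constant values $u_n$.

The families $(I_n,u_n)$ and $(\gamma I_n,u_n^{-1})$ lie on $\gamma$ and $\gamma^{-1}$ respectively, and are admissible. Their sums are mutually inverse elements $\ell$ and $\ell^{-1}$.

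By (2) and (M), the element $N=1-\ell^{-1}f$ satisfies the hypothesis of Lemma 5. So $f=\ell(1-N)$ is invertible. If $f$ is supported in $L\times H$, every arc used to construct its inverse has degree in $H$. ∎

## 5. Matching

The ring $\mathcal M$ has many zero divisors, because arcs may simply stop. We now impose the condition that prevents this.

Let $G_p$ be the stabilizer of $p\in\mathbb R$. By (O2), both $<_{p^-}$ and $<_{p^+}$ restrict to **bi-orders** on $G_p$. Let $K_{p^\pm}$ be the corresponding Mal'cev–Neumann division rings. Let $D_{p^\pm}\subseteq K_{p^\pm}$ be the division subrings generated by $\Lambda[G_p]$. Both are Hughes-free, so there is a unique isomorphism
$$\theta_p:D_{p^-}\longrightarrow D_{p^+}$$
fixing $\Lambda[G_p]$.

Suppose $q=gp$ and $0\ne u\in\Lambda_g$. By (O2), the map $d\mapsto u^{-1}du$ is an isomorphism $K_{q^\pm}\to K_{p^\pm}$. It carries $D_{q^\pm}$ onto $D_{p^\pm}$. Moreover,
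$$\theta_p(u^{-1}du)=u^{-1}\theta_q(d)u\qquad(d\in D_{q^-}), \tag{3}$$
because the two sides are homomorphisms that agree on $\Lambda[G_q]$.

Define a set of pairs of series supported on the coset $gG_p$ by
$$\Delta(q,p)=\{(ud,\;u\theta_p(d)):d\in D_{p^-}\}.$$
It does not depend on the choice of $g$ or $u$. If $q\notin Gp$, put $\Delta(q,p)=\{0\}$. Add and multiply pairs componentwise. By (3):

* Each $\Delta(q,p)$ is an additive group, and $\Delta(r,q)\Delta(q,p)\subseteq\Delta(r,p)$.
* A nonzero element of $\Delta(q,p)$ has **both** components nonzero, and has an inverse in $\Delta(p,q)$.

For $f\in\mathcal M$, define its *matrix entries* by
$$f[q,p]=\Big(\sum_{g:\,gp=q}f(p^-,g),\ \sum_{g:\,gp=q}f(p^+,g)\Big).$$
For $q\in Gp$ and $u$ as above, this pair belongs to $uK_{p^-}\times uK_{p^+}$. Grouping the terms of (2) gives
$$(fh)[r,p]=\sum_q f[r,q]\,h[q,p]. \tag{4}$$
This sum is finite. Indeed, by Lemma 2, the set $\{q:h[q,p]\ne0\}$ has no infinite strictly decreasing sequence, and $\{q:f[r,q]\neq0\}$ has no infinite strictly increasing sequence.

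**Definition.** An element $f\in\mathcal M$ is *matched at $p$* if $f[q,p]\in\Delta(q,p)$ for every $q$. Put
$$\mathcal R=\{f\in\mathcal M: f\text{ is matched at all sufficiently large }p\},$$
$$\mathcal J=\{f\in\mathcal M: f(\xi,\cdot)=0\text{ for all sufficiently large }\xi\}.$$

By (1) and (4), $\mathcal R$ is a ring and $\mathcal J$ is a two-sided ideal of it. Elements of $\Lambda$ are matched everywhere, and $\Lambda\cap\mathcal J=0$. We will show that $\mathcal R/\mathcal J$ is a division ring. The key step is the following.

**Proposition 7.** *Let $f\in\mathcal M\setminus\mathcal J$ be matched at every $p>x_0$. Then $\operatorname{supp}_\xi f\neq\varnothing$ whenever $|\xi|>x_0$. On this region, the function*
$$\gamma(\xi)=\min\nolimits_{<_\xi}\operatorname{supp}_\xi f$$
*is locally constant and satisfies $\gamma(p^-)p=\gamma(p^+)p$.*

*Proof.* Fix a reduced family for $f$, and let
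$$\Sigma=\{(x,y):x>x_0,\ f[y,x]\neq0\}.$$
If $(x,y)\in\Sigma$, then both components of $f[y,x]$ are nonzero, by matching.

**Step 1.** *If $(x,y)\in\Sigma$ and $x_0<p<x$, then $(p,q)\in\Sigma$ for some $q<y$.*

There is an arc containing $x^-$ whose degree $g$ satisfies $gx=y$. If it contains $p^+$, take $q=gp$. Otherwise its left endpoint $(x',y')$ satisfies $p<x'<x$ and $y'<y$. This endpoint belongs to $\Sigma$, because the family is reduced. Repeat the argument from $(x',y')$.

If the process never stopped, it would give an infinite chain of endpoints in $[p,x]\times[\lambda p,y]$, with $\lambda$ as in (1). This contradicts (A3), and proves Step 1.

Since $f\notin\mathcal J$, the set $\Sigma$ has points with arbitrarily large first coordinate. By Step 1, it has points over every $p>x_0$, and
$$\varphi(p)=\min\{q:(p,q)\in\Sigma\}$$
is strictly increasing. By matching and (O1), both $\gamma(p^-)$ and $\gamma(p^+)$ exist, and
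$$\gamma(p^-)p=\varphi(p)=\gamma(p^+)p.$$

**Step 2.** *The function $\gamma$ is locally constant.*

Suppose it is not constant near $\zeta=p^\pm$. Put $g=\gamma(\zeta)$ and $q=gp=\varphi(p)$. Choose $\xi_i\to\zeta$ with $g_i:=\gamma(\xi_i)\neq g$, such that $x_i=|\xi_i|$ tends strictly monotonically to $p$.

The function $f(\cdot,g)$ is nonzero near $\zeta$, so we may assume
$$g_i<_{\xi_i}g\qquad\text{for all }i. \tag{5}$$
Let $\alpha_i$ be an arc of degree $g_i$ containing $\xi_i$, and let it lie on the curve $\psi_i$ from (A1). Pass to a subsequence with $\psi_1\le\psi_2\le\cdots$.

We claim that no $\alpha_i$ contains $\zeta$. If one did, then $g\le_\zeta g_i$, since the family is reduced. For large $j$, that arc would contain $\xi_j$, and (O3) would give
$$g\le_{\xi_j}g_i=\psi_i(\xi_j)\le_{\xi_j}\psi_j(\xi_j)=g_j,$$
contrary to (5).

So each $\alpha_i$ has an endpoint $(e_i,g_ie_i)$ with $e_i$ between $x_i$ and $p$, and $e_i\ne p$. In particular, $e_i\to p$.

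*Case $\zeta=p^+$.* Here $p<e_i\le x_i$, and the endpoint belongs to $\Sigma$. By Step 1 and (5),
$$q=\varphi(p)<\varphi(e_i)\le g_ie_i\le g_ix_i\le gx_i.$$
Since $gx_i\to q$, these endpoints converge to $(p,q)$ while exceeding it strictly in both coordinates. They contain an infinite bounded chain, contradicting (A3).

*Case $\zeta=p^-$.* Here $x_i\le e_i<p$. Given $i$, take $j>i$ with $x_j>e_i$. Then
$$g_ie_i=\psi_ie_i<\psi_ix_j\le\psi_jx_j=\varphi(x_j)<q.$$
Together with (1), this shows that the endpoints are bounded. Pass to a subsequence with $e_i$ strictly increasing and apply Lemma 2(a). We again obtain an infinite bounded chain, contradicting (A3). ∎

**Lemma 8.** *Suppose $f\in\mathcal M$ has a leading curve. If $f\in\mathcal R$, then $f^{-1}\in\mathcal R$. If $f$ is matched everywhere, then so is $f^{-1}$.*

*Proof.* Let $\gamma$ be the leading curve, and put $h=f^{-1}$. Consider any $p$ such that $f$ is matched at every point of the well-ordered set $Q=\{q:h[q,p]\ne0\}$. By (1) applied to $h$, this includes all sufficiently large $p$ in the first case. It includes all $p$ in the second.

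Suppose $h$ is not matched at $p$. Let $q\in Q$ be least with $h[q,p]\notin\Delta(q,p)$, and put $r=\gamma q$. Then $f[r,q]\neq0$. For $q'>q$ we have $\gamma q'>r$, and so $f[r,q']=0$. The equation $fh=1$ and (4) give
$$f[r,q]\,h[q,p]=1[r,p]-\sum_{q'\in Q,\ q'<q}f[r,q']\,h[q',p].$$
The right side is a finite sum of elements of $\Delta(r,p)$. Multiplying by $f[r,q]^{-1}\in\Delta(q,r)$ gives $h[q,p]\in\Delta(q,p)$, a contradiction. ∎

## 6. Proofs of the main results

### Proof of Theorem A

First let $G$ be countable. By Lemma 1, the constructions above apply, and $\Lambda$ embeds in $D=\mathcal R/\mathcal J$.

Let $f\in\mathcal R\setminus\mathcal J$. Take $x_0$ and $\gamma$ as in Proposition 7, and choose $x_1>x_0$. Put $u=f(x_1^+,\gamma(x_1^+))$. Let $e$ be the sum of the arcs $(\langle x_1+n,x_1+n+1\rangle,1)$ for $n\ge0$, and set
$$f'=fe+u(1-e).$$
Then $f'$ agrees with $f$ for $\xi\ge x_1^+$, and with the constant $u$ for $\xi\le x_1^-$. In particular, $f'\equiv f\pmod{\mathcal J}$.

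By Proposition 7, the least elements of the supports of $f'$ form a locally constant function, which induces a continuous increasing map of $\mathbb R$. This map tends to $+\infty$ at $+\infty$ by (1), and agrees with a group element near $-\infty$. It is therefore onto, so $f'$ has a leading curve. By Lemmas 6 and 8, $f'$ is invertible in $\mathcal R$. Thus **$D$ is a division ring**.

For $H\le G$, let $D_H$ consist of the classes of elements of $\mathcal R$ supported in $L\times H$. The same argument, with the last assertion of Lemma 6, shows that $D_H$ is a division subring. It contains $\Lambda[H]$.

Let $f_i\in\mathcal R$ be supported in $L\times H$, and let $0\ne u_i\in\Lambda_{g_i}$, with the cosets $Hg_i$ distinct. The element $f_iu_i$ is supported in $L\times Hg_i$, and
$$(f_iu_i)(\xi,hg_i)=f_i(g_i\xi,h)u_i\qquad(h\in H).$$
So $\sum_i f_iu_i\in\mathcal J$ forces every $f_i\in\mathcal J$. The embedding is Linnell.

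Now let $G$ be arbitrary. Each finitely generated subgroup $K$ acts faithfully and tamely, so it has a Linnell embedding $\Lambda[K]\subseteq D^K$. On the set of these subgroups, choose an ultrafilter containing every set $\{K:K\supseteq K_0\}$ with $K_0$ finitely generated. Then $\Lambda$ embeds in the ultraproduct of the $D^K$, which is a division ring.

For $H\le G$, the division subring generated by $\Lambda[H]$ lies in the ultraproduct of those generated by $\Lambda[H\cap K]$. A dependence violating the Linnell condition would therefore give one in almost every $D^K$. Hence this embedding is Linnell too. ∎

### Proof of Corollary B

1. On each closed analytic piece, $g(x)-x$ either vanishes identically or has finitely many zeros. So the action is tame. If fixed sets are discrete, they meet compact intervals in finite sets, and again the action is tame. Apply Theorem A. Subrings of division rings are stably finite.

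2. The division ring generated by the image of a Linnell embedding is Hughes-free.

3. Let $N$ be the kernel. By [JL], $kN$ has a Hughes-free division ring $D_N$. By Hughes's theorem, conjugation by each element of $G$ extends uniquely from $kN$ to $D_N$. Hence $kG$ embeds in a crossed product of $G/N$ over $D_N$; see [Gr, §3]. Apply Theorem A to $G/N$. ∎

### Proof of Theorem C

Assume $G\ne1$, and carry out the construction with the given order. Let $Z$ be the normalizer of the positive cone. Right multiplication by $Z$ preserves the order of $G$. If $z\in Z$ and $z>g^{-1}$, then $z^{-1}<g$. So $Z$ is unbounded below as well as above.

Thus $Z$ acts on the right on $G\times\mathbb Q$, on $\mathbb R$ and on $L$, with all orbits unbounded in both directions. This action commutes with $G$, and $<_{\xi z}$ equals $<_\xi$. It therefore induces an action on $\mathcal M$ by ring automorphisms.

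Let $D_0$ be the ring of $Z$-invariant elements of $\mathcal M$ that are matched everywhere. It contains $\Lambda$. A nonzero $f\in D_0$ does not belong to $\mathcal J$, by invariance. Proposition 7 therefore applies with every $x_0$.

The resulting continuous increasing map $p\mapsto\gamma(p^\pm)p$ commutes with $Z$. Its image is a nonempty $Z$-invariant interval, and hence is $\mathbb R$. So $f$ has a leading curve. By Lemmas 6 and 8, its inverse exists and is matched everywhere. The inverse is $Z$-invariant by uniqueness. Thus $D_0$ is a division ring.

Let $o=(1,0)\in G\times\mathbb Q$. The map $g\mapsto go$ is an order embedding of $G$ in $\mathbb R$. For $f\in\mathcal M$ and $v\in\Lambda((G))$, define
$$(fv)_g=\sum_{g'g''=g}f(g''o^+,g')\,v_{g''}.$$
By Lemma 2(a), each sum is finite. By Lemma 2(b), $fv$ has well-ordered support. Applying the first observation to a product family of arcs shows that the sums defining $(fh)v$ and $f(hv)$ have finitely many terms in each degree. They agree by (2).

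We obtain a unital homomorphism from $D_0$ to the endomorphism ring of $\Lambda((G))$, extending left multiplication by $\Lambda$. Its image is a division ring containing $\Lambda$. The rational closure is the division subring of this image generated by $\Lambda$. ∎

## References

[Ba] L. Bartholdi, *Amenability of groups is characterized by Myhill's theorem*, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019).

[Be] G. M. Bergman, *Some results relevant to embeddability of rings (especially group algebras) in division rings*, J. Algebra 535 (2019), 503–540.

[D1] N. I. Dubrovin, *Rational closures of group rings of left-ordered groups*, Mat. Sb. 184:7 (1993), 3–48.

[D2] N. I. Dubrovin, *Rational operators of the space of formal series*, Fundam. Prikl. Mat. 12:3 (2006), 9–53.

[DHS] W. Dicks, D. Herbera and J. Sánchez, *On a theorem of Ian Hughes about division rings of fractions*, Comm. Algebra 32 (2004), 1127–1149.

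[FGS] S. P. Fisher, G. Gardam and P. Sánchez-Peralta, *Stable finiteness and combination theorems for Hughes-free embeddings*, arXiv:2611.34571.

[FS] S. P. Fisher and P. Sánchez-Peralta, *Division rings for group algebras of virtually compact special groups and 3-manifold groups*, arXiv:2303.08165.

[Gr] J. Gräter, *Free division rings of fractions of crossed products of groups with Conradian left-orders*, arXiv:1910.07021.

[Hi] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952), 326–336.

[HL1] J. Hyde and Y. Lodha, *Finitely generated infinite simple groups of homeomorphisms of the real line*, arXiv:1807.06478.

[HL2] J. Hyde and Y. Lodha, *Finitely presented simple left-orderable groups in the landscape of Richard Thompson's groups*, arXiv:2302.04805.

[Hu] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970), 181–188.

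[JL] A. Jaikin-Zapirain and D. López-Álvarez, *The strong Atiyah and Lück approximation conjectures for one-relator groups*, Math. Ann. 376 (2020), 1741–1793.

[K] E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory: The Kourovka Notebook*.

[M] A. I. Mal'cev, *On the embedding of group algebras in division algebras*, Dokl. Akad. Nauk SSSR 60 (1948), 1499–1501.

[MD] N. Mghirbi and S. Douglas, *Group algebras that are domains but embed in no division ring*, arXiv:2611.36189.

[MT] N. Matte Bon and M. Triestino, *Groups of piecewise linear homeomorphisms of flows*, arXiv:1811.12256.

[N] B. H. Neumann, *On ordered division rings*, Trans. Amer. Math. Soc. 66 (1949), 202–252.

[O] OpenAI, *Thompson's group F is nonamenable*, preprint, 2026. See also the exposition by S.-h. Kim and Y. Lodha, arXiv:2610.18360.

[V] A. A. Vinogradov, *On the free product of ordered groups*, Mat. Sb. (N.S.) 25(67) (1949), 163–168.
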